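\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\LS}{\mathrm{L}}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\CPT}{\mathsf{CPT}}
\newcommand{\CNC}{\mathsf{CNC}}
\newcommand{\CL}{\mathsf{CLog}}
\newcommand{\CPL}{\mathsf{CPolyLog}}
\newcommand{\LREC}{\mathsf{LREC}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\tc}{\operatorname{tc}}
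\newcommand{\codim}{\operatorname{codim}}
\newcommand{\var}[1]{\langle #1\rangle}

\title{Separating Choiceless NC from LFP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choiceless Polynomial Time with counting ($\CPT$) is a model of parallel computation on unordered structures. Limiting it to polylogarithmically many steps gives a choiceless counterpart of $\NC$. We prove that the path systems problem, which is $\PT$-complete and definable in $\LFP$, lies outside this class. Thus $\PT\neq\NC$ holds for choiceless computation. Every $\CPT$ program for the problem takes $n^{\Omega(1)}$ steps, and $n^{\Omega(1/\log\log n)}$ steps are needed even with quasi-polynomial work. We also show that the choiceless $\NC$ hierarchy is strict, and that the problem is not definable in Choiceless Logarithmic Space, which answers a question of Dawar and Ferreira Santos. The proof rests on a support theorem for partial symmetries, which we obtain from low-degree polynomials on a configuration of lines.
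\end{abstract}

\section{Introduction}

Since Fagin's theorem~\cite{Fagin}, descriptive complexity has turned questions about complexity classes into questions about logics. On ordered structures, least fixed-point logic $\LFP$ captures $\PT$, inductions of polylogarithmic depth capture $\NC$, and deterministic transitive closure logic captures $\LS$ (see~\cite{Imm99}). Separating these logics in the presence of an order is the same as separating the classes. Without an order separations can be proved, and they say more the stronger the logic that is shown to fail. The natural test case is Cook's \emph{path systems problem}, $\PSP$~\cite{Cook}. As it is $\PT$-complete, it is expected to admit neither a small-space algorithm nor a fast parallel one.

Immerman~\cite{Imm81} proved that alternating reachability, a variant of $\PSP$, cannot be defined on unordered structures by first-order sentences of polylogarithmic quantifier rank. Dawar and Ferreira Santos~\cite{DS} proved that $\PSP$ is not definable in $\LREC_=$, a logic with counting and a logspace recursion operator due to Grohe et al.~\cite{GGHL}. Van Bergerem et al.~\cite{BGKO} later showed that $\LREC_=$ translates into counting logic of logarithmic quantifier rank. Both results thus concern formalisms that are limited by a short game on the input structure. Dawar and Ferreira Santos asked what happens in stronger logics, and in particular in the Choiceless Logarithmic Space, $\CL$, of Gr\"adel and Schalth\"ofer~\cite{GS}.

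The standard general model of computation without an order is Choiceless Polynomial Time with counting, $\CPT$, of Blass, Gurevich and Shelah~\cite{BGS99,BGS02}. A program may build arbitrary hereditarily finite sets over its input, and it replaces choice by parallel execution. Its number of steps is therefore a measure of parallel time. We write $\CNC$, for \emph{choiceless $\NC$}, for the queries decided by $\CPT$ programs in polylogarithmically many steps. This class contains all of $\NC$ on ordered structures. It is not contained in fixed-point logic with counting ($\FPC$), since the padded Cai--F\"urer--Immerman query of~\cite{CFI,BGS02} needs only polylogarithmically many steps.

Games on the input cannot give lower bounds for $\CNC$. A program quantifies over the objects it has built, so unfolding $r$ steps gives quantifier rank $2^{O(r)}$, and rank $n$ already describes every structure with $n$ elements. The lower bound on set rank of Dawar, Richerby and Rossman~\cite{DRR} also stops short of $\log n$ steps. The recent proof that $\CPT$ does not capture $\PT$~\cite{OAI} constructs structures that a program never tells apart, so it does not apply to a query, such as $\PSP$, that is in $\CPT$. To our knowledge, no superlogarithmic lower bound on the number of steps was known for any Boolean query in $\CPT$.

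In this paper we prove that $\PSP$ is not in $\CNC$. Hence $\LFP\not\subseteq\CNC$ and $\CNC\neq\CPT$. More precisely, a program for $\PSP$ needs $n^{\Omega(1)}$ steps if its work is polynomial, and $n^{\Omega(1/\log\log n)}$ steps if its work is quasi-polynomial (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The bounds hold in a non-uniform model with arbitrary advice. We also show that $O(\log^{i+1}n)$ steps are more powerful than $O(\log^i n)$ steps for every $i$, and that $\PSP$ is not definable in $\CL$, or even in a polylogarithmic-space extension of it. Separations of $\PT$ from $\NC$ are known in other restricted models, notably monotone circuits~\cite{RM} and parallel machines without bit operations~\cite{Mul}, and there are depth hierarchies for symmetric algebraic circuits~\cite{DDPS}. Like those results, ours does not settle the unrestricted question.

Three earlier ideas enter the proof. As in~\cite{DS}, our instances are linear circuits over a prime field, and Duplicator adds offsets to the values of the gates. As in Shelah's zero-one law~\cite{Shelah,BG}, we let partial symmetries act on the constructed objects, and after each step we use the bound on their number to shrink their supports. As in~\cite{OAI}, it is commutators that turn small orbits into small supports. There the group has nilpotency class two and consists of automorphisms. Our offsets cannot be automorphisms, because they move elements that $\LFP$ defines, and every step of the computation uses up some of them. We therefore construct a long descending chain of spaces of offsets, each controlled by commutators with the one before. The length of the chain gives the lower bound.

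\section{Preliminaries}

All structures are finite and relational. A constant is treated as a unary relation with one element. Structures are denoted $\Af,\Bf,\ldots$ and their universes $A,B,\ldots$. Logarithms are to base $2$, $[m]=\{1,\ldots,m\}$, and \emph{quasi-polynomial} means $2^{(\log n)^{O(1)}}$. A \emph{counting formula} is built from atomic formulas by Boolean connectives and the quantifiers $\exists^{=i}x$ for $i\geq0$. Its \emph{rank} is the nesting depth of its quantifiers. We never restrict the length of a counting formula.

\subsection{Interpretations and Parallel Algorithms}

An \emph{interpretation} $\Ic$ consists of counting formulas $\delta(\vec x)$, $\varepsilon(\vec x,\vec x')$ and $\varphi_R(\vec x_1,\ldots,\vec x_l)$, the last for each symbol $R$, of arity $l\geq1$, in a target vocabulary. All the tuples have the same length, called the \emph{dimension}. The structure $\Ic(\Bf)$ is obtained by taking the tuples of $\Bf$ that satisfy $\delta$, with the relations defined by the $\varphi_R$, and forming the quotient by $\varepsilon$. It is defined when $\varepsilon$ is a congruence. We say $\Ic$ has \emph{width} $c$ if its dimension, the ranks of its formulas and the arities of the target symbols are all at most $c$.

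Iterated interpretations characterize $\CPT$~\cite{GPSK}. We prove our lower bound for the following non-uniform version of that model.

\begin{definition}
Let $c\geq3$, $r\geq1$ and $W\geq n\geq2$. A \emph{parallel algorithm} for inputs with $n$ elements, of \emph{width} $c$ and with $r$ \emph{rounds}, consists of an \emph{advice} structure $\Nf$, interpretations $\Ic_1,\ldots,\Ic_r$ of width $c$ and a counting sentence $\psi$ of rank at most $c$. On input $\Af$ it computes
\[
\Af^0=\Af,\qquad \Af^{i}=\Ic_i(\Af^{i-1}\uplus\Nf),
\]
and it accepts if $\Af^r\models\psi$. It has \emph{size} $W$ if, for every input with $n$ elements, every $\Af^i$ is defined and has at most $W$ elements.
\end{definition}

Here $\uplus$ is the disjoint union of structures with disjoint vocabularies. The advice is arbitrary. It can, for instance, supply a number domain with any numerical relations.

\subsection{Choiceless NC}\label{sec:cnc}

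We use the presentation of $\CPT$ by set-theoretic terms (see~\cite{Rossman}). The \emph{objects} over $\Af$ are the elements of $A$, called atoms, and the hereditarily finite sets over them. We write $\tc(x)$ for the least transitive set that has $x$ as an element. Numbers are von Neumann ordinals.

\emph{Terms} are built from variables and the constants $\emptyset$ and $\mathsf{Atoms}$ by the operations $\mathsf{Pair}$, $\mathsf{Union}$, $\mathsf{Unique}$ (the element of a singleton) and $\mathsf{Card}$, and by comprehension $\{t'(x):x\in t:\varphi(x)\}$. \emph{Conditions} $\varphi$ are Boolean combinations of equalities, memberships and input relations applied to terms. A \emph{program} has a term $t(x)$, a halting condition and an output condition. It computes $x_0=\emptyset$ and $x_{i+1}=t(x_i)$ until the halting condition holds of $x_i$, and then evaluates the output condition. This final $i$ is its number of \emph{steps}, and its \emph{work} is the cardinality of $A\cup\tc(x_0)\cup\cdots\cup\tc(x_i)$. The class $\CPT$ consists of the Boolean queries decided with polynomially many steps and polynomial work.

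\begin{definition}
$\CNC^i$ is the class of Boolean queries decided by a program in $O(\log^i n)$ steps with polynomial work, and $\CNC=\bigcup_i\CNC^i$.
\end{definition}

We need a translation of programs into interpretations, as in~\cite{GPSK}, that keeps count of the steps.

\begin{proposition}\label{prop:simulate}
Suppose a program halts within $r\geq1$ steps and with work at most $W$ on all inputs with $n\geq2$ elements. Then on these inputs it is equivalent to a parallel algorithm of width $O(1)$ and size $W^{O(1)}$ with $O(r)$ rounds. The constants depend only on the program.
\end{proposition}
\begin{proof}
A \emph{store} is a finite transitive set $X\supseteq A\cup\{\emptyset\}$. The algorithm maintains a copy of a store with its membership relation, a predicate for $A$, the input relations and auxiliary relations. One round can do either of the following.
\begin{enumerate}
\item[(i)] Given a counting formula $\varphi$, adjoin the sets $\{y\in X:\varphi(y,\vec x)\}$ for all $\vec x$ in a definable relation, and record which set belongs to which tuple. A new set is represented by $\vec x$ and a tag from the advice. Its members are given by $\varphi$, and its equality with other sets is defined by extensionality.
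\item[(ii)] Adjoin the ordinals up to a given bound, taking them from the advice. They can be identified with those already present, since $i$ is the only transitive set of transitive sets with $i$ elements.
\end{enumerate}
To \emph{tabulate} a term or condition over $X$ is to enlarge the store and record its value for all assignments in $X$. By induction on the expression, this takes $O(1)$ rounds and increases the bound on the size of the store polynomially. For an operation or an atomic condition, first tabulate the arguments. The result is then definable after at most one use of (i) or (ii). Boolean combinations are immediate. For $\{t'(x):x\in t:\varphi(x)\}$, tabulate $t$, tabulate $t'$ and $\varphi$ over the resulting store, and use (i).

After $i$ steps we keep the store $X_i=A\cup\{0,\ldots,W\}\cup\tc(x_0)\cup\cdots\cup\tc(x_i)$, with $x_i$ marked. To simulate a step, tabulate the term and the conditions of the program over $X_i$. If the program has halted, return to $X_i$. Otherwise mark $x_{i+1}$. Every ordinal in $\tc(x_{i+1})$ lies in $X_i$, and (i) was used $O(1)$ times. So every descending membership chain from $x_{i+1}$ enters $X_i$ within $O(1)$ links. Hence $X_{i+1}$ is definable with rank $O(1)$, and we discard everything outside it. Finally, tabulate the output condition.
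\end{proof}

\subsection{The Path Systems Problem}

An instance has a ternary relation $R$, a set $S$ of sources and a target $\tgt$. Put $S_0=S$, and let $S_{i+1}$ consist of $S_i$ and all $y$ with $(y',y'',y)\in R$ for some $y',y''\in S_i$. The elements of $S_i$ are said to be \emph{derivable in $i$ stages}. The instance is in $\PSP$ if $\tgt$ is derivable. This is a positive first-order induction, so $\PSP$ is definable in $\LFP$, and a program decides it in $O(n)$ steps with polynomial work.

\section{Offset Systems and the Bijection Game}

Fix an odd prime $p$ and let $\FF$ be the field with $p$ elements. We first state the properties of offsets that the lower bound uses and derive a Duplicator strategy from them. We then describe the hard instances.

\subsection{Games}

Let $Q$ and $\Oc$ be finite $\FF$-vector spaces, and let the additive group of $Q$ act on $\Oc$ by linear maps $T_a$, for $a\in Q$. The elements of $\Oc$ are called \emph{offsets}. For subspaces $H\leq Q$ and $C\leq\Oc$, let $[H,C]$ be the span of the commutators $T_aG-G$ with $a\in H$ and $G\in C$. If $C$ is $Q$-invariant then $[H,C]$ is a $Q$-invariant subspace of $C$, since $Q$ is abelian. Codimensions are always taken in $Q$.

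\begin{definition}\label{def:system}
An \emph{offset system of range $K$} consists of $Q$ and $\Oc$ as above, a $Q$-invariant linear form $\omega:\Oc\to\FF$, and $Q$-invariant subspaces $C_j(H)\leq\Oc$ for all $j\geq0$ and $H\leq Q$. We require that $C_{j'}(H')\subseteq C_j(H)$ whenever $j'\geq j$ and $H'\leq H$. We also require, for all $j$ and all $H'\leq H$ with $\codim H'\leq K$, that
\begin{align}
C_{j+1}(H)&\subseteq C_j(H')+[H,C_j(H)],\tag{O1}\\
C_{j+1}(H')\cap[H,C_{j+1}(H)]&\subseteq[H,C_j(H')].\tag{O2}
\end{align}
\end{definition}

The group $Q$ will act by automorphisms. An offset in $C_j(H)$ will behave like a symmetry only on a part of the structure that $H$ fixes, and the index $j$ records how much time has passed. Property (O1) extends such a partial symmetry to the larger part belonging to $H'$. Property (O2) limits the ambiguity of the extension.

Fix an offset system. A \emph{family} is a sequence $(\Bf_z)_{z\in\FF}$ of structures of one vocabulary with disjoint universes, together with an action of $Q$ on each $\Bf_z$ by automorphisms. Let $X$ be the union of the universes.

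\begin{definition}\label{def:label}
A \emph{$(j,k)$-labelling} of the family assigns to each $y\in X$ a subspace $\lambda(y)\leq Q$ of codimension at most $k$, and specifies for each $H\leq Q$ an action of the additive group $C_j(H)$ on $X_H=\{y:\lambda(y)=H\}$. For a tuple $\vec y$, let $\lambda(\vec y)$ be the intersection of the labels of its entries, which is $Q$ for the empty tuple. The following must hold.
\begin{enumerate}
\item[(L1)] $\lambda(ay)=\lambda(y)$ for all $a\in Q$, and $ay=y$ for all $a\in\lambda(y)$.
\item[(L2)] $a(Gy)=(T_aG)(ay)$ for all $a\in Q$ and $G\in C_j(\lambda(y))$.
\item[(L3)] If $y\in B_z$ and $G\in C_j(\lambda(y))$, then $Gy\in B_{z+\omega(G)}$.
\item[(L4)] If $R$ is a relation symbol, $\vec y$ is a tuple from $B_z$ and $G\in C_j(\lambda(\vec y))$, then $\Bf_z\models R(\vec y)$ if, and only if, $\Bf_{z+\omega(G)}\models R(G\vec y)$.
\end{enumerate}
\end{definition}

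Labels play the role of supports, and the codimension of a label is the size of the support. By restricting the actions, a $(j,k)$-labelling is also a $(j',k')$-labelling for $j'\geq j$ and $k'\geq k$.

If $a\in\lambda(y)$ and $G\in C_j(\lambda(y))$, then $a$ fixes both $y$ and $Gy$, so $(T_aG)y=Gy$ by (L2). Together with the invariance of $\omega$, this gives:
\begin{equation}\label{eq:trivial}
\text{$\omega$ vanishes on $[H,C_j(H)]$, and $[H,C_j(H)]$ fixes every $y$ with $H\leq\lambda(y)$.}
\end{equation}

A labelling extends to the family $(\Bf_z\uplus\Nf)_z$ for any fixed structure $\Nf$. Give the new elements the label $Q$, let $Q$ fix them, and let $G$ take the $z$-th copy of an element to its $(z+\omega(G))$-th copy. In the same way we can pad all the $\Bf_z$ with equally many isolated elements.

A labelling gives Duplicator a strategy in Hella's bijection game~\cite{Hella}. We state this directly in terms of formulas.

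\begin{theorem}\label{thm:game}
Suppose a family has a $(j,k)$-labelling. Let $\vec y$ be a tuple from $B_z$, let $(|\vec y|+q)k\leq K$ and let $G\in C_{j+q}(\lambda(\vec y))$. Then $(\Bf_z,\vec y)$ and $(\Bf_{z+\omega(G)},G\vec y)$ satisfy the same counting formulas of rank at most $q$, even if the formulas may use the sets $X_H$ as unary predicates.
\end{theorem}
\begin{proof}
We use induction on $q$. For $q=0$, the offset $G$ preserves relations by (L4). It preserves labels and equalities because it permutes $X_{\lambda(y)}$ for each entry $y$.

Let $q\geq1$ and $H=\lambda(\vec y)$. For each label $H_0$, the space $H\cap H_0$ has codimension at most $(|\vec y|+1)k\leq K$. By (O1) we can choose $G^{H_0}\in C_{j+q-1}(H\cap H_0)$ with $G-G^{H_0}\in[H,C_{j+q-1}(H)]$. By~\eqref{eq:trivial}, $G^{H_0}\vec y=G\vec y$ and $\omega(G^{H_0})=\omega(G)$. By (L3), $G^{H_0}$ maps $B_z\cap X_{H_0}$ bijectively onto $B_{z+\omega(G)}\cap X_{H_0}$. So $f(y')=G^{\lambda(y')}y'$ defines a bijection $f:B_z\to B_{z+\omega(G)}$. By the induction hypothesis, for every $y'$ the tuples $(\vec y,y')$ and $(G\vec y,f(y'))$ satisfy the same formulas of rank at most $q-1$. Each such formula therefore has equally many witnesses on the two sides.
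\end{proof}

\subsection{Structures}\label{sec:structures}

The instances depend on $p$ and on integers $d\geq1$ and $1\leq h<p$. Put
\[
m=(p-1)/2,\qquad K=2^d-1,\qquad
u_i=(1,i,i^2,i^4,\ldots,i^{2^{d-1}})\in\FF^{d+1}\quad(i\in[m]).
\]
Let $Q$ be the space of polynomials in $\FF[Z_0,\ldots,Z_d]$ of degree at most $d$ with constant term $0$.

We first define a layered graph of lines. A \emph{node} is a triple $v=(t,b,l)$ with $0\leq t\leq h$, $b\in\FF^{d+1}$ and $l\in[m]$. It has \emph{height} $t$ and \emph{type} $l$, and it stands for the parametrized line $s\mapsto b+su_l$. For $a\in Q$, let
\[
a_v(s)=a(b+su_l)\in\FF[s].
\]
This polynomial has degree at most $d$. If $t\geq1$, then $v$ has the $m$ \emph{children}
\[
v_i=(t-1,\;b-iu_l-lu_i,\;i)\qquad(i\in[m]).
\]
The edge $e=(v,v_i)$ has \emph{position} $-i$ at $v$ and position $l$ at $v_i$. At these parameter values the two lines pass through the same point $P_e=b-iu_l$. Thus
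\begin{equation}\label{eq:meet}
a_v(-i)=a(P_e)=a_{v_i}(l)\qquad\text{for all }a\in Q.
\end{equation}
A node has at most one child and at most one parent of each type. In particular, the edges at a node have distinct positions. Let $v^*=(h,0,1)$.

Next we define a system of linear equations. Let $L_1,\ldots,L_m$ be the Lagrange polynomials for the points $-1,\ldots,-m$, so that $f(s)=\sum_iL_i(s)f(-i)$ whenever $\deg f<m$. Fix a binary tree of depth $\lceil\log m\rceil$ whose vertices are subsets of $[m]$, with root $[m]$ and singletons as leaves, in which each inner vertex $J$ is the disjoint union of its two successors $J'$ and $J''$. Every node $v$ has \emph{variables} $\var{v,\sigma,\xi}$ for $\sigma,\xi\in\FF$. A node $v$ of positive height and type $l$ also has variables $\var{v,\sigma,\alpha,J}$, where $\sigma\in\FF$, $\alpha\in\FF[s]$ has degree at most $d$, and $J$ is a vertex of the tree. It has the equations
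\begin{align}
\var{v,\sigma,\alpha,\{i\}}&=L_i(\sigma)\cdot\var{v_i,l,\alpha(-i)},\label{eq:leaf}\\
\var{v,\sigma,\alpha,J}&=\var{v,\sigma,\alpha,J'}+\var{v,\sigma,\alpha,J''},\label{eq:sum}\\
\var{v,\sigma,\alpha(\sigma)}&=\var{v,\sigma,\alpha,[m]}.\label{eq:out}
\end{align}
We write each equation as $Y=\beta'Y'+\beta''Y''$, taking $Y''=Y'$ and $\beta''=0$ in~\eqref{eq:leaf} and~\eqref{eq:out}.

\begin{definition}
For $z\in\FF$, the instance $\Pf_z=\Pf_z(p,d,h)$ is as follows.
\begin{enumerate}
\item Its elements are the pairs $(Y,\gamma)$ of a variable $Y$ and a value $\gamma\in\FF$.
\item $R$ consists of the triples $\bigl((Y',\gamma'),(Y'',\gamma''),(Y,\beta'\gamma'+\beta''\gamma'')\bigr)$, for all equations $Y=\beta'Y'+\beta''Y''$ and all $\gamma',\gamma''\in\FF$.
\item $S$ consists of the pairs $(Y,0)$ where $Y$ is a variable of a node of height $0$.
\item $\tgt=(\var{v^*,0,0},z)$.
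\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:instances}
$\Pf_z$ has at most $p^{2d+7}$ elements. It is in $\PSP$ if, and only if, $z=0$. In $\Pf_0$ the target is derivable in $h(\lceil\log m\rceil+2)$ stages.
\end{proposition}
\begin{proof}
There are $(h+1)p^{d+1}m\leq p^{d+3}$ nodes, each with at most $p^2+p^{d+2}(2m-1)\leq p^{d+3}$ variables. The equations are homogeneous, so only pairs $(Y,0)$ are derivable. Once all such pairs at one height have been derived, \eqref{eq:leaf}--\eqref{eq:out} derive those at the next height in $\lceil\log m\rceil+2$ stages.
\end{proof}

Let $a\in Q$ act on variables by
\[
\var{v,\sigma,\xi}\mapsto\var{v,\sigma,\xi+a_v(\sigma)},\qquad
\var{v,\sigma,\alpha,J}\mapsto\var{v,\sigma,\alpha+a_v,J},
\]
and on elements by $(Y,\gamma)\mapsto(aY,\gamma)$. By~\eqref{eq:meet} this permutes the equations. It preserves $S$, and it fixes $\tgt$ because $a(0)=0$. So disjoint copies of the $\Pf_z$ form a family.

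The idea of the construction is as follows. For a fixed $a\in Q$, the equations with $\alpha=a_v$ at every node $v$ form an ordinary linear circuit, whose layers could be composed in parallel. A choiceless algorithm that treats one of these circuits must treat them all, and there are too many. Already the children of a single node lie in so many directions that the algorithm cannot list the possibilities for all of them at once.

\section{Consistent Offsets and Their Extensions}

We now build an offset system for these instances. Give the monomial $s^ix^l$ the \emph{weight} $i+dl$. The weight of a polynomial in $\FF[s,x]$ is the largest weight of its monomials, and the zero polynomial has weight $-\infty$. Let $\Oc$ be the space of all tuples $G=(G_v)_v$, indexed by the nodes, of polynomials $G_v\in\FF[s,x]$ of weight less than $m$. The weight of $G$ is the largest weight of a component. Put
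\[
(T_aG)_v(s,x)=G_v(s,x-a_v(s)),\qquad \omega(G)=G_{v^*}(0,0).
\]
Since $\deg a_v\leq d$, the map $T_a$ does not increase weights. Since $a_{v^*}(0)=0$, the form $\omega$ is $Q$-invariant.

If an edge $e$ has position $\sigma$ at $v$, write $G_v|_e=G_v(\sigma,x)\in\FF[x]$. For an edge $e$ with parent $v$ and child $v'$, let
\[
\partial G(e)=G_v|_e-G_{v'}|_e.
\]
Let $H\leq Q$. An edge $e$ is \emph{$H$-null} if $a(P_e)=0$ for all $a\in H$. A node $v$ is \emph{$H$-null} if $a_v=0$ for all $a\in H$, in which case all its edges are $H$-null. An offset $G$ is \emph{$H$-consistent} if $\partial G$ vanishes on all $H$-null edges.

\begin{definition}
Let $D=2K+d$. The space $C_j(H)$ consists of the $H$-consistent offsets that have weight less than $m-jD$ and vanish at all nodes of height at most $j$.
\end{definition}

These spaces shrink as $j$ grows and as $H$ shrinks. They are $Q$-invariant because, by~\eqref{eq:meet}, $\partial(T_aG)(e)$ is obtained from $\partial G(e)$ by substituting $x-a(P_e)$ for $x$. It remains to prove (O1) and (O2). The directions $u_i$ were chosen to make the following true.

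\begin{proposition}\label{prop:sparse}
Let $\codim H\leq K$. Every node has at most $2K$ neighbours that are $H$-null. A node that is not $H$-null has at most $d$ edges that are $H$-null.
\end{proposition}
\begin{proof}
For $a\in Q$, let $\theta_l(a)$ be the value at $u_l$ of the homogeneous part of $a$ of degree $d$. This is the coefficient of $s^d$ in $a_v$ for every node $v$ of type $l$. So if some node of type $l$ is $H$-null, the linear form $\theta_l$ vanishes on $H$.

For $0\leq i<2^d$, multiply those of $Z_1,\ldots,Z_d$ that correspond to the ones in the binary expansion of $i$, and bring the degree up to $d$ with a power of $Z_0$. On this monomial $\theta_l$ takes the value $l^i$, for every $l$. By the Vandermonde determinant, any $2^d=K+1$ of the forms $\theta_l$ are linearly independent, so at most $K$ of them vanish on $H$. The first claim follows, as a node has at most two neighbours of each type.

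If $a\in H$ and $a_v\neq0$, the positions of the $H$-null edges at $v$ are distinct roots of $a_v$. This gives the second claim.
\end{proof}

As a result, $\partial$ can be prescribed freely on the null edges, at a small cost in weight and height.

\begin{proposition}\label{prop:interpolate}
Let $\codim H\leq K$ and $M+2K\leq m$. For each $H$-null edge $e$, let $\rho(e)\in\FF[x]$ have weight less than $M$, and suppose $\rho(e)=0$ if both ends of $e$ have height at most $j+1$. Then there is an offset $E$ of weight less than $M+2K$ that vanishes at heights at most $j$ and has $\partial E(e)=\rho(e)$ for every $H$-null edge $e$.
\end{proposition}
\begin{proof}
In this proof, null means $H$-null. At each node $v$ we prescribe $E_v|_e$ for certain edges $e$, and let $E_v$ be the Lagrange interpolant in $s$ of these values. If nothing is prescribed, $E_v=0$.

First consider a null edge $e$ whose ends are both null or both not null. Prescribe $\rho(e)$ at the parent and $0$ at the child. We prescribe nothing more at null nodes, so $E_v$ is now determined for all null $v$. Each remaining null edge $e$ has exactly one null end. At its other end, prescribe the value that makes $\partial E(e)=\rho(e)$.

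By Proposition~\ref{prop:sparse}, and since $d\leq2K$, at most $2K$ values are prescribed at any node. Each is an $\FF$-linear combination of values of $\rho$. This gives the bound on the weight. At a null node of height at most $j+1$ all prescribed values are $0$. The same then holds at the other nodes of height at most $j$.
\end{proof}

For $a\in Q$, write $a\cdot F$ for the componentwise product $(a_vF_v)_v$. By~\eqref{eq:meet},
\begin{equation}\label{eq:product}
\partial(a\cdot F)(e)=a(P_e)\,\partial F(e).
\end{equation}
The next proposition lets us work with these products in place of commutators.

\begin{proposition}\label{prop:difference}
Let $a\in Q$ and let $F$ be an offset of weight less than $M$.
\begin{enumerate}
\item There is an offset $F^-$ of weight less than $M-d$ with $T_aF-F=a\cdot F^-$.
\item If $M+d\leq m$, there is an offset $F^+$ of weight less than $M+d$ with $a\cdot F=T_aF^+-F^+$.
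\end{enumerate}
Moreover, $F^\pm$ vanishes at every node where $F$ does, and $\partial F^\pm$ vanishes on every edge where $\partial F$ does.
\end{proposition}
\begin{proof}
For $0\leq i<m$, write $(x-y)^i-x^i=y\,U_i^-(x,y)$. Here $U_0^-=0$, and otherwise $U_i^-$ is homogeneous of degree $i-1$. Since $i+1<p$, the map $f(x)\mapsto f(x-1)-f(x)$ takes the polynomials of degree at most $i+1$ onto those of degree at most $i$. Homogenizing a preimage of $x^i$ gives a homogeneous polynomial $U_i^+$ of degree $i+1$ with
\[
U_i^+(x-y,y)-U_i^+(x,y)=y\,x^i.
\]
For $F_v=\sum_if_{v,i}(s)x^i$, put $F^\pm_v=\sum_if_{v,i}(s)\,U_i^\pm(x,a_v(s))$. The two identities, the weight bounds and the claim about nodes follow directly. Finally, $F_v^\pm|_e$ depends only on $F_v|_e$ and $a(P_e)$, which gives the claim about edges.
\end{proof}

\begin{proposition}\label{prop:system}
The spaces $C_j(H)$ form an offset system of range $K$.
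\end{proposition}
\begin{proof}
Let $H'\leq H$ with $\codim H'\leq K$, and put $M=m-(j+1)D$. Thus $M+2K+d=m-jD$. Note that every $H$-null edge is $H'$-null. Given a finite list $(a_i)_i$ that spans $H$, we choose scalars $\beta_i(e)$ for each edge $e$ as follows. If $e$ is $H$-null they are all $0$. Otherwise they satisfy $\sum_i\beta_i(e)a_i(P_e)=1$.

For (O1), let $G\in C_{j+1}(H)$ and take any such list. Proposition~\ref{prop:interpolate}, applied to $H'$, gives offsets $E_i$ of weight less than $M+2K$ that vanish at heights at most $j$ and satisfy
\[
\partial E_i(e)=\beta_i(e)\,\partial G(e)\qquad\text{for all $H'$-null $e$}.
\]
Each $E_i$ is $H$-consistent. On each $H'$-null edge we have $\sum_ia_i(P_e)\partial E_i(e)=\partial G(e)$: if $e$ is $H$-null both sides are $0$, and otherwise this is the choice of the $\beta_i(e)$. By~\eqref{eq:product}, $G-\sum_ia_i\cdot E_i$ therefore lies in $C_j(H')$. By Proposition~\ref{prop:difference}, $a_i\cdot E_i=T_{a_i}E_i^+-E_i^+$ with $E_i^+\in C_j(H)$. This proves (O1).

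For (O2), let $G\in C_{j+1}(H')\cap[H,C_{j+1}(H)]$. By Proposition~\ref{prop:difference} we can write $G=\sum_ia_i\cdot F_i$, where $a_i\in H$ and $F_i\in C_{j+1}(H)$ has weight less than $M-d$. Adding terms with $F_i=0$, we may assume that the $a_i$ span $H$. We make the $F_i$ consistent for $H'$ by subtracting Koszul relations, which leave the sum unchanged. Put
\[
\rho_{il}(e)=\beta_l(e)\,\partial F_i(e)-\beta_i(e)\,\partial F_l(e).
\]
For every $H'$-null edge $e$,
\begin{equation}\label{eq:koszul}
\sum_la_l(P_e)\,\rho_{il}(e)=\partial F_i(e).
\end{equation}
Indeed, if $e$ is $H$-null both sides are $0$. Otherwise the left side is $\partial F_i(e)-\beta_i(e)\partial G(e)$, and $\partial G(e)=0$.

For $i<l$, Proposition~\ref{prop:interpolate} gives an offset $E_{il}$ of weight less than $M-d+2K$ that vanishes at heights at most $j$ and has $\partial E_{il}=\rho_{il}$ on the $H'$-null edges. Put $E_{li}=-E_{il}$ and $E_{ii}=0$, and let
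\[
F_i'=F_i-\sum_la_l\cdot E_{il}.
\]
By~\eqref{eq:product} and~\eqref{eq:koszul}, $F'_i$ is $H'$-consistent. It has weight less than $M+2K$ and vanishes at heights at most $j$. By antisymmetry, $\sum_ia_i\cdot F_i'=G$. Proposition~\ref{prop:difference} now gives $G=\sum_i\bigl(T_{a_i}(F_i')^+-(F_i')^+\bigr)$ with $(F_i')^+\in C_j(H')$, as required.
\end{proof}

Finally, we let the offsets act on the instances.

\begin{proposition}\label{prop:initial}
The family $(\Pf_z)_{z\in\FF}$ has a $(0,d+1)$-labelling.
\end{proposition}
\begin{proof}
An offset $G$ assigns a value to every variable by
\[
G\var{v,\sigma,\xi}=G_v(\sigma,\xi),\qquad
G\var{v,\sigma,\alpha,J}=\sum_{i\in J}L_i(\sigma)\,G_v(-i,\alpha(-i)).
\]
These values satisfy~\eqref{eq:sum}. They satisfy~\eqref{eq:out} because $G_v(s,\alpha(s))$ has degree less than $m$. They satisfy~\eqref{eq:leaf} provided that $\partial G$ vanishes on the edge $(v,v_i)$. Also, $(T_aG)(aY)=G(Y)$ for every variable $Y$ and every $a\in Q$.

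If $Y$ is a variable of $v$, give $(Y,\gamma)$ the label $\{a\in Q:a_v=0\}$, which has codimension at most $d+1$. Let $G$ take the element $(Y,\gamma)$ of $\Pf_z$ to the element $(Y,\gamma+G(Y))$ of $\Pf_{z+\omega(G)}$. Conditions (L1)--(L3) are immediate.

For (L4), $S$ is preserved because $G$ vanishes at height $0$, and $\tgt$ is preserved by the definition of $\omega$. Offsets do not change the variables of a triple $\vec y$, so for $R$ we need only consider triples whose variables are those of an equation of some node $v$. Then $v$ is $\lambda(\vec y)$-null, and so are its edges. Every $G\in C_0(\lambda(\vec y))$ thus satisfies the equation. Hence the values in $\vec y$ satisfy it exactly when the values in $G\vec y$ do.
\end{proof}

\section{Inexpressibility of PSP in Choiceless NC}

We follow a labelling through the rounds of an algorithm. The first two lemmas hold for any offset system of range $K$. The first shows that an interpretation multiplies the codimension of the labels by at most its width.

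\begin{lemma}\label{lem:interpret}
Suppose $(\Bf_z)_z$ has a $(j,k)$-labelling, $\Ic$ is an interpretation of width $c$ that is defined on every $\Bf_z$, and $3c^2k\leq K$. Then $(\Ic(\Bf_z))_z$, with the induced action of $Q$, has a $(j+2c,ck)$-labelling.
\end{lemma}
\begin{proof}
Fix a linear order on the subspaces of $Q$. An element $y$ of $\Ic(\Bf_z)$ is a class of tuples. Let $\lambda'(y)$ be the first of the spaces $\lambda(\vec x)$ with $\vec x\in y$, and call $\vec x\in y$ a \emph{name} of $y$ if $\lambda(\vec x)=\lambda'(y)$. Then $\codim\lambda'(y)\leq ck$. Condition (L1) holds because $Q$ preserves $\lambda$ and $\lambda'(y)$ fixes every name of $y$.

For $G\in C_{j+2c}(\lambda'(y))$, let $Gy$ be the class of $G\vec x$, where $\vec x$ is a name of $y$. We justify this by Theorem~\ref{thm:game}. In each use, the length of the tuple plus the rank of the formula is at most $3c^2$.

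For any $H$, the statement that $\vec x$ satisfies $\delta$ and its class has label $H$ is expressed by a formula of rank at most $2c$ with predicates for the old labels. So $G\vec x$ satisfies $\delta$ and its class has label $\lambda'(y)$. As $\lambda(G\vec x)=\lambda(\vec x)$, it is a name of that class. If $\vec x'$ is another name of $y$, then $\lambda(\vec x,\vec x')=\lambda'(y)$, so $G$ preserves $\varepsilon(\vec x,\vec x')$. We thus have a well-defined action, and (L2) and (L3) are inherited from the names.

For (L4), take names $\vec x_1,\ldots,\vec x_l$ of the entries of $\vec y$. Then $\lambda(\vec x_1,\ldots,\vec x_l)=\lambda'(\vec y)$, and we apply Theorem~\ref{thm:game} to $\varphi_R$.
\end{proof}

Used alone, this lemma would exhaust the range after $O(\log K)$ rounds. The next one is our support theorem. It resets the codimension to a value that depends only on the number of elements.

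\begin{lemma}\label{lem:support}
Suppose a family has a $(j,k)$-labelling, its relations have arity at most $c$, and $ck\leq K$. If it has at most $p^w$ elements in total, then it has a $(j+2,w(w+1))$-labelling.
\end{lemma}
\begin{proof}
Let $\Omega(y)$ be the orbit of $y$ under $C_j(\lambda(y))$, and define the new label by
\[
\mu(y)=\{a\in Q: a\text{ fixes every element of }\Omega(y)\}.
\]
This is a subgroup, and so a subspace, of $Q$. By (L1) it contains $\lambda(y)$. Both $\lambda$ and $\mu$ are constant on $\Omega(y)$. By (L2), $\Omega(ay)=a\Omega(y)$, and as $Q$ is abelian this gives $\mu(ay)=\mu(y)$. So $\mu$ satisfies (L1).

\emph{The codimension.} Let $C=C_j(\lambda(y))$ and let $C_y$ be the stabilizer of $y$ in $C$. Since $|C/C_y|=|\Omega(y)|\leq p^w$, there are $G_1,\ldots,G_w$ that span $C$ modulo $C_y$. Suppose $a\in Q$ fixes $y,G_1y,\ldots,G_wy$. By (L2), $a(Gy)=(T_aG)y$ for all $G\in C$. So $a$ fixes $Gy$ exactly when $T_aG-G\in C_y$. The offsets $G$ with this property form a subspace that contains $C_y$ and all the $G_i$, and hence all of $C$. Thus $\mu(y)$ is the intersection of the stabilizers in $Q$ of $w+1$ elements. Each of these stabilizers has index at most $p^w$, so $\codim\mu(y)\leq w(w+1)$.

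\emph{The action.} Write $H'=\lambda(y)$ and $H=\mu(y)$. For $a\in H$ and $G\in C_j(H')$ we have $(T_aG)y=a(Gy)=Gy$. Therefore $[H,C_j(H')]$ fixes $y$. For $G\in C_{j+2}(H)$, call $G'$ a \emph{lift of $G$ at $y$} if
\[
G'\in C_{j+1}(H')\qquad\text{and}\qquad G-G'\in[H,C_{j+1}(H)].
\]
A lift exists by (O1). Two lifts differ by an element of $C_{j+1}(H')\cap[H,C_{j+1}(H)]$. By (O2) this element lies in $[H,C_j(H')]$, so it fixes $y$. We may therefore define $G*y=G'y$ for any lift $G'$.

The notion of a lift is the same at all points of $\Omega(y)$, and a sum of lifts is a lift of the sum. So $*$ is an action of $C_{j+2}(H)$ on $\Omega(y)$, and hence on $\mu^{-1}(H)$, which is a disjoint union of such orbits. If $G'$ is a lift of $G$ at $y$, then $T_aG'$ is a lift of $T_aG$ at $ay$, and $\omega(G')=\omega(G)$. This gives (L2) and (L3).

\emph{The relations.} Let $\vec y$ be a tuple of length at most $c$ from one structure. Now write $H'=\lambda(\vec y)$ and $H=\mu(\vec y)$, so that $H'\leq H$ and $\codim H'\leq ck\leq K$. Let $G\in C_{j+2}(H)$. By (O1) there is $G'\in C_{j+1}(H')$ with $G-G'\in[H,C_{j+1}(H)]$. For each entry $y$ of $\vec y$ we have
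\[
C_{j+1}(H')\subseteq C_{j+1}(\lambda(y))\qquad\text{and}\qquad
[H,C_{j+1}(H)]\subseteq[\mu(y),C_{j+1}(\mu(y))].
\]
So $G'$ is a lift of $G$ at all the entries simultaneously, and $G*\vec y=G'\vec y$. Condition (L4) for the new labelling now follows from (L4) for the old one.
\end{proof}

\begin{lemma}\label{lem:main}
Let $c\geq3$ and $r,W,d,w\geq1$ be integers and $p$ a prime such that
\[
pW\leq p^w,\qquad d<w(w+1),\qquad 3c^2w(w+1)<2^d,\qquad p>25\cdot2^dcr.
\]
Let $h=4cr$ and $n\geq p^{2d+7}$, and pad the structures $\Pf_z(p,d,h)$ to $n$ elements with isolated elements. Then every parallel algorithm of width $c$ and size $W$ with $r$ rounds gives the same answer on $\Pf_0$ and $\Pf_1$.
\end{lemma}
\begin{proof}
We use the offset system of Proposition~\ref{prop:system}. Put $k=w(w+1)$, so that $d+1\leq k$ and $3c^2k\leq K$. Let $\Pf_z^i$ be the structure computed from $\Pf_z$ in $i$ rounds. We claim that $(\Pf_z^i)_z$ has a $((2c+2)i,k)$-labelling. For $i=0$ this follows from Proposition~\ref{prop:initial}. Given a $(j,k)$-labelling after round $i$, extend it to the advice. Lemma~\ref{lem:interpret} gives a $(j+2c,ck)$-labelling of $(\Pf_z^{i+1})_z$. This family has at most $pW\leq p^w$ elements, and $c\cdot ck\leq K$. So Lemma~\ref{lem:support} gives it a $(j+2c+2,k)$-labelling, which proves the claim.

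Let $j^*=(2c+2)r+c$. Then $j^*<4cr=h$ and, as $D\leq3\cdot2^d$, also $j^*D<12\cdot2^dcr<m$. Let $G$ be the offset that is the constant $1$ at $v^*$ and $0$ at all other nodes. The edges at $v^*$ have the points $-iu_1$ for $i\in[m]$, where $Z_0\in Q$ does not vanish. None of them is $Q$-null, so $G\in C_{j^*}(Q)$. Also $\omega(G)=1$. By Theorem~\ref{thm:game}, applied to the empty tuple with $q=c$, the structures $\Pf_0^r$ and $\Pf_1^r$ satisfy the same sentences of rank at most $c$.
\end{proof}

The main theorem is now a matter of choosing the parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $\Gamma$ with the following property. Suppose a parallel algorithm of width $c$ and size $W$ with $r$ rounds decides $\PSP$ on inputs with $n$ elements, and let $\kappa=c\log W/\log n$. Then
\[
r\;\geq\;\frac1\kappa\, n^{1/(\Gamma\log\kappa)}.
\]
\end{theorem}
\begin{proof}
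Let $\nu=\log W/\log n\geq1$, so that $\kappa=c\nu\geq3$. Let $d$ be the least positive integer with $2^d>27(2d+7)^2\kappa^2$, and put $g=2d+7$. Then $g=O(\log\kappa)$.

Suppose that $n^{1/g}\geq50\cdot2^dcr$. By Bertrand's postulate there is a prime $p$ with $n^{1/g}/2<p\leq n^{1/g}$. It satisfies $p>25\cdot2^dcr$ and $p^g\leq n\leq p^{2g}$. Put $w=\lceil2g\nu\rceil+1$. Then $pW\leq p^w$ and $d<w$. Moreover $w+1\leq3g\nu$, so $3c^2w(w+1)\leq27g^2\kappa^2<2^d$. By Lemma~\ref{lem:main} the algorithm gives the same answer on $\Pf_0$ and $\Pf_1$, which contradicts Proposition~\ref{prop:instances}.

Hence $n<(50\cdot2^dcr)^g\leq(\kappa r)^{\Gamma\log\kappa}$ for a suitable constant $\Gamma$.
\end{proof}

In particular, $\max(c,r,\log W)\geq2^{\Omega(\sqrt{\log n})}$ for every parallel algorithm that decides $\PSP$.

\begin{corollary}\label{cor:main}
A program that decides $\PSP$ takes $n^{\Omega(1)}$ steps in the worst case if its work is polynomial, and $n^{\Omega(1/\log\log n)}$ steps if its work is quasi-polynomial. Hence $\PSP\notin\CNC$, $\LFP\not\subseteq\CNC$ and $\CNC\subsetneq\CPT$.
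\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:simulate} and Theorem~\ref{thm:main}. In the first case $\kappa=O(1)$, and in the second $\kappa=(\log n)^{O(1)}$.
\end{proof}

The number of stages needed to derive the target of $\Pf_0$ exceeds our lower bound by a factor of only $O(c\log p)$. This yields a hierarchy theorem.

\begin{theorem}
$\CNC^i\subsetneq\CNC^{i+1}$ for every $i\geq0$.
\end{theorem}
\begin{proof}
Consider the query that asks whether the target is derivable in $\lceil\log n\rceil^{i+1}$ stages. A program can find $\lceil\log n\rceil$ by repeated doubling, take its $(i+1)$-th power, and then compute that many stages. So the query is in $\CNC^{i+1}$.

Suppose it is in $\CNC^i$. By Proposition~\ref{prop:simulate} it has parallel algorithms with $c=O(1)$, $r=O(\log^in)$ and $W=n^{O(1)}$. Put $w=\lceil\log W\rceil+1$, let $d$ be least with $2^d>3c^2w(w+1)$, and let $p$ be the least prime above $25\cdot2^dcr$. Then $d$ and $\log p$ are $O(\log\log n)$. For large $n$ we thus have $d<w(w+1)$ and $p^{2d+7}\leq n$, so by Lemma~\ref{lem:main} the algorithm does not distinguish the padded $\Pf_0$ from the padded $\Pf_1$. But by Proposition~\ref{prop:instances} the target of $\Pf_0$ is derivable in $O(\log^in\cdot\log\log n)$ stages, and that of $\Pf_1$ is not derivable. For large $n$ this is a contradiction.
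\end{proof}

We end with space bounds, for which we use a deliberately generous logic. A sentence of $\CPL$ comes with a polylogarithmic bound $\ell(n)$, and an object $x$ is \emph{small} if $|\tc(x)|\leq\ell(n)$. The sentence is a closed condition as in Section~\ref{sec:cnc}, in which the following constructs may also be used and nested freely.
\begin{enumerate}
\item The operation $\tc$, arbitrary polynomially bounded functions on numbers, and a constant for the set of all small objects.
\item For a term $t(x,\vec y)$, the iteration term $t^*(\vec y)$. Its value is the fixed point reached by the sequence $x_0=\emptyset$, $x_{i+1}=t(x_i,\vec y)$, provided that one is reached and all the $x_i$ are small. Otherwise its value is $\emptyset$. The number of iterations is not restricted.
\item The recursion operator of $\LREC_=$ (see~\cite{GGHL} or~\cite[Section~2.2]{DS}). The vertex set, the start vertex and the counter are given by terms, and the two binary relations and the labelling by conditions.
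\end{enumerate}

\begin{theorem}\label{thm:space}
$\PSP$ is not definable in $\CPL$.
\end{theorem}
\begin{proof}
We extend the induction in Proposition~\ref{prop:simulate}. We show that every expression can be tabulated over stores of quasi-polynomial size with polylogarithmic width, polylogarithmically many rounds and quasi-polynomial size. Theorem~\ref{thm:main} then gives the result.

The transitive closure of a definable binary relation, with parameters, is computed by repeated squaring in polylogarithmically many rounds. This handles $\tc$ and the test for smallness. Numerical functions come from the advice. There are at most $(n+1)^{\ell}2^{O(\ell^2)}$ small objects, where $\ell=\ell(n)$. We adjoin them all in $\ell$ phases, each of which adjoins all sets of at most $\ell$ small objects already present.

For $t^*$, adjoin the small objects and tabulate $t$. For each $\vec y$ this gives a partial function on the small objects. The value of $t^*(\vec y)$ is definable from the transitive closure of its graph.

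For the recursion operator, tabulate its terms, adjoin the ordinals up to the size of the store, and tabulate its conditions. The operator is then expressed by an ordinary $\LREC_=$ formula on the resulting store. In this formula, objects outside the vertex set are made isolated, and an ordinal is converted to a number by counting its elements. By~\cite[Theorem~1.1]{BGKO}, each $\LREC_=$ formula is equivalent, on structures with at most $N$ elements, to a counting formula of rank $O(\log N)$. One more round of polylogarithmic width therefore suffices.
\end{proof}

The logic $\CL$ of~\cite{GS} is built from the same set operations, iteration terms and the recursion operator. It writes cardinalities in binary, which numerical functions allow us to imitate. It also cuts off an iteration by a stricter rule. Each value carries a size annotation, computed by counting and arithmetic, and every stage must have logarithmic annotated size. Such a stage is small, and so is the table of its annotation, which can be carried through the iteration as a second component. Thus $\CL$ is contained in $\CPL$, and we obtain the answer to the question in~\cite{DS}.

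\begin{corollary}
$\PSP$ is not definable in $\CL$.
\end{corollary}

\section{Conclusion}

Least fixed points cannot in general be computed in polylogarithmic parallel time without choice, even with counting, arbitrary hereditarily finite sets, arbitrary advice and quasi-polynomial work. The argument uses the instances only through their offset system and initial labelling. It therefore applies to any other query for which these can be found.

Our exponent depends on the work. With work $n^\nu$, for $\nu\geq2$, we obtain $n^{\Omega(1/\log\nu)}$ steps. The loss arises because range $2^d-1$ costs instances of size $p^{O(d)}$. We do not know whether there is a fixed $\epsilon>0$ such that $\PSP$ needs $n^\epsilon$ steps for every polynomial bound on the work, or even for work $2^{n^\epsilon}$. An offset system whose range and length are both polynomial in the size of the instance would give this.

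Our instances are systems of linear equations over $\FF$, so they can be solved in $\NC$ once an order is given. It remains open whether $\PSP$ lies outside the extension of $\CNC$ by matrix rank over finite fields. Answering this would need instances of a different kind.

\end{document}
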